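\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\Vert #1\Vert}

\begin{document}

\title[The uniform Littlewood conjecture on fibres and curves]{The uniform Littlewood conjecture fails on every irrational fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irrational number $\xi$ is a coordinate of a counterexample $(\xi,\zeta)$ to the uniform Littlewood conjecture (ULC). The suitable $\zeta$ form an absolute winning set, and for a residual set of $\zeta$ the conjecture fails by an absolute constant. More generally, on any regular $C^2$ planar curve, the points that violate ULC or lie on a rational line form an absolute winning set. In particular, a line contains counterexamples if and only if it is not rational. This removes the curvature and Diophantine hypotheses from results of Neckrasov, Wu and Yang. We also disprove ULC for $2\times2$ matrices, where the counterexamples are residual and have Hausdorff dimension at least $2$.
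\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Littlewood conjecture, uniform approximation, absolute game, planar curves

Math Subject Classification 2020: 11J13, 11J83}

\section{On counterexamples with a prescribed coordinate}

Let $\nr{x}$ be the distance from $x$ to $\Z$. For real $\xi,\zeta$ and $Q\ge1$ put
\[
F_Q(\xi,\zeta)=Q\min_{q\in\Z,\,0<q\le Q}\nr{q\xi}\cdot\nr{q\zeta},\qquad
L(\xi,\zeta)=\limsup_{Q\to\infty}F_Q(\xi,\zeta).
\]
Littlewood's conjecture predicts that the lower limit of $F_Q$ is always zero. Bandi, Fregoli and Kleinbock~\cite{bfk} proved that even the upper limit $L$ vanishes almost everywhere, and asked whether it vanishes everywhere. This assertion is the uniform Littlewood conjecture (ULC). We write $\cE=\{L>0\}$ for its set of counterexamples.

Schleischitz~\cite[Theorem~1.1]{sch} disproved ULC by showing that $L>1/188$ on a residual subset of $\R^2$. Moshchevitin~\cite{mos} found a simpler construction with the constant $(3-\sqrt5)/2$. Shulga~\cite{shu} proved $\dim_H\cE\ge3/2$, and Neckrasov, Wu and Yang~\cite{nwy} showed that $\cE$ is hyperplane absolute winning.

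In all these constructions both coordinates move. Schleischitz suggested in~\cite[\S~10.2]{sch} that one coordinate might be prescribed, provided that it lies in a certain null set $\Omega$ of very well approximable numbers. Shulga~\cite[Theorem~1.3]{shu} showed that the badly approximable numbers which occur as a coordinate form a set of dimension $1$. We show that only the obvious restriction is needed: $\xi$ must be irrational. The definition of absolute winning is recalled in \S~\ref{main}.

\begin{theorem}\label{T1}
There is an effective absolute constant $c_0>0$ such that the following hold for every irrational $\xi$.
\begin{itemize}
\item[(i)] The set $\{\zeta\in\R: L(\xi,\zeta)\ge c_0\}$ is a dense $G_\delta$ set.
\item[(ii)] The set $\{\zeta\in\R: L(\xi,\zeta)>0\}$ is absolute winning. In particular it has Hausdorff dimension $1$ in every interval.
\end{itemize}
Hence the projection of $\cE$ to either axis is exactly $\R\setminus\mathbb{Q}$.
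\end{theorem}

Both properties survive countable intersections. For instance, some badly approximable $\zeta$ forms a counterexample with every real algebraic irrational number. Part (i) also removes the twisting function from~\cite[Corollary~2.2]{sch}, if the residual set there is allowed to depend on the other coordinate.

\begin{remark}
Our $c_0$ is far smaller than $1/188$. Thus Theorem~\ref{T1} proves the fibred statement of~\cite[\S~10.2]{sch} for all irrational numbers in place of $\Omega$, but not with the numerical constant proposed there.
\end{remark}

\begin{remark}
The two parts cannot be merged. Mirzadeh~\cite{mir} proved that $\{L\ge c\}$ has dimension less than $2$ for every $c>0$. By Marstrand's slicing theorem, it cannot have dimension $1$ in all irrational fibres.
\end{remark}

The proof attaches an interval of forbidden $\zeta$ to vectors of a three-dimensional lattice and of its dual. If two intervals of the same kind are close, then the cross product of their vectors forbids a larger interval. So the maximal intervals are well separated, and they can be avoided. Playing rational points and rational lines against each other goes back to Badziahin, Pollington and Velani~\cite{bpv} and An~\cite{an}. Groupings of the forbidden sets by two parameters are also used in~\cite{an,bny,nwy}.

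\section{ULC on lines and curves}

Let $\cR$ be the union of all rational lines in $\R^2$. Then $\cE\cap\cR=\emptyset$. Indeed, let $n_0+n_1\xi+n_2\zeta=0$ with integers $n_i$ and, say, $n_2>0$. Dirichlet's Theorem gives $q\le Q/n_2$ with $\nr{q\xi}\ll1/Q$, and the denominator $n_2q$ shows that $F_Q\ll1/Q$.

Neckrasov, Wu and Yang~\cite[\S~1.3]{nwy} proved that $\cE$ is absolute winning on a regular $C^2$ curve if the points of non-zero curvature are. They proved the same for a line $\zeta=a\xi+b$ provided that
\[
a\ne0,\qquad \liminf_{q\to\infty}q^{2-\varepsilon}\max\{\nr{qa},\nr{qb}\}>0\quad\text{for some }\varepsilon>0,
\]
and left the other irrational lines open. We show that $\cR$ is the only obstruction. By a regular $C^2$ curve we mean a $C^2$ map $\theta$ from an open interval $J$ to $\R^2$ with $\theta'\neq0$ everywhere.

\begin{theorem}\label{T2}
Let $\theta:J\to\R^2$ be any regular $C^2$ curve.
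\begin{itemize}
\item[(i)] The set $\theta^{-1}(\cE\cup\cR)$ is absolute winning on $J$. Hence $\theta^{-1}(\cE)$ is absolute winning if and only if $J\setminus\theta^{-1}(\cR)$ is.
\item[(ii)] Assume that no subarc lies in a rational line. Then $\{s\in J: L(\theta(s))\ge c_0\}$ is a dense $G_\delta$ subset of $J$, with an absolute constant $c_0>0$. Moreover $\theta^{-1}(\cE)$ has Hausdorff dimension $1$ in every subinterval of $J$.
\end{itemize}
\end{theorem}

The assumption in (ii) is clearly necessary. An analytic curve that is not contained in a rational line meets $\cR$ at countably many parameters. So we obtain the following dichotomy.

\begin{corollary}
A line, or more generally a regular analytic curve, contains no counterexample to ULC if it lies in a rational line. In every other case the counterexamples are both residual and absolute winning on it.
\end{corollary}

\begin{remark}
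In~\cite{nwy} the values of $Q$ may be prescribed in advance, if they grow doubly exponentially. This is impossible in our generality. If $\xi$ has unbounded partial quotients, then $F_Q(\xi,\zeta)\to0$ for all $\zeta$ along a suitable sequence of convergent denominators of $\xi$.
\end{remark}

\section{ULC for matrices}

Put $\br{x}=\max\{1,|x|\}$. The question of~\cite{bfk} was asked for real $m\times n$ matrices $Y$. If $Y_1,\dots,Y_m$ are the rows of $Y$, the relevant quantities are
\[
F_Q(Y)=Q\min\Big\{\prod_{i=1}^m\nr{Y_i\mathbf q}:\ \mathbf q\in\Z^n\setminus\{0\},\ \prod_{j=1}^n\br{q_j}\le Q\Big\},
\qquad L(Y)=\limsup_{Q\to\infty}F_Q(Y).
\]
The counterexamples quoted above consist of a single column.

\begin{theorem}\label{T3}
The set $\{Y\in\R^{2\times2}:L(Y)\ge1/36\}$ is a dense $G_\delta$ set. The set $\{Y\in\R^{2\times2}:L(Y)>0\}$ has Hausdorff dimension at least $2$.
\end{theorem}

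Deleting a row or a column does not decrease $L$. So Theorem~\ref{T3} extends the residual statement of~\cite[Theorem~1.1]{sch}, with a larger constant, to all $m,n\le2$. A counterexample of any other size would yield one of size $3\times1$ or $1\times3$, and we do not decide these cases.

\section{Proof of Theorem~\ref{T1}: The main lemmas}\label{main}

\subsection{The game}
McMullen's absolute game~\cite{mcm} on an interval $J$ has a parameter $\beta\in(0,1/3)$. Bob picks a compact interval $I_0\subseteq J$. Given $I_n$, Alice deletes a closed interval of length at most $\beta|I_n|$. Bob then picks a compact interval $I_{n+1}$ in the rest of $I_n$, with $|I_{n+1}|\ge\beta|I_n|$. He always has a legal move. A set is \emph{absolute winning} if, for every $\beta$, Alice can force $\bigcap I_n$ to meet it. We say that Alice \emph{waits} if she deletes the middle of $I_n$.

We use the following facts from~\cite{mcm,bfkrw}. Absolute winning sets are stable under countable intersections and $C^1$ diffeomorphisms, and they have dimension $1$ in every subinterval. Complements of countable sets are absolute winning, and so is the set $Bad$ of badly approximable numbers.

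A \emph{system} is a countable family of non-empty bounded open intervals $\Delta$, each carrying a number $\rho(\Delta)>0$ called its \emph{range}. This is the scale at which Alice starts to watch $\Delta$. The system is \emph{$(\gamma,\eta)$-thin} if every bounded interval $W$ satisfies
\begin{equation}\label{thin}
\sum_{\Delta\cap W\ne\emptyset,\ |W|<\rho(\Delta)\le2|W|}|\Delta|^\gamma\le\eta|W|^\gamma .
\end{equation}
An interval $I$ is \emph{clear} if $\rho(\Delta)\le|I|$ for all $\Delta$ that meet $I$. The next lemma is a form of the potential argument of Fishman, Simmons and Urba\'nski~\cite[Appendix~C]{fsu}.

\begin{lemma}\label{avoid}
For each $\beta$ there are $\gamma,\eta>0$ with the following property. Suppose that Bob's current interval is clear for a $(\gamma,\eta)$-thin system. Then Alice can play so that $|I_n|\to0$ and each member of the system is disjoint from some $I_n$.
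\end{lemma}

From now on ``thin'' refers to these $\gamma,\eta$. For a finite system Alice needs only finitely many moves, which we call a \emph{round}.

A family of intervals is \emph{$K$-sparse} if any two distinct members with $|\Delta'|\le|\Delta|\le2|\Delta'|$ have distance at least $K|\Delta|$. With the ranges $\rho(\Delta)=K|\Delta|$, such a family contributes at most one term to~\eqref{thin}. Hence a union of $K_j$-sparse families, with these ranges, is thin as soon as
\begin{equation}\label{sum}
\sum_j(2/K_j)^\gamma\le\eta .
\end{equation}

\subsection{The forbidden intervals}
Fix $K,X\ge1$ and $0<\sigma\le1/100$, and put
\[
\delta=10^{-6}K^{-2},\qquad c=10^{-9}K^{-3}.
\]
Let $\Lambda\subseteq\R^3$ be a lattice of covolume $1$ such that
\begin{equation}\label{gap}
z=0\quad\text{or}\quad|z|\ge X^{-3}\qquad\text{for all }(x,y,z)\in\Lambda .
\end{equation}
Let $\Lambda^*$ be the dual lattice. For $v=(x,y,z)\in\Lambda$, $w=(A,B,C)\in\Lambda^*$ and $t\in\R$ write
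\[
y(t)=y+tz,\quad v(t)=(x,y(t),z),\qquad C(t)=C-tB,\quad w(t)=(A,B,C(t)).
\]
If $u,u'$ lie in one of the two lattices, then $u\times u'$ lies in the other, and $(u\times u')(t)=u(t)\times u'(t)$. Define
\begin{align*}
\mu(v)&=|z|, & \Delta(v)&=\{t:\br{x}\,|y(t)|<c\},\\
\mu(w)&=\max\{|A|/\delta,\,1/X\}\cdot\br{B/10}, & \Delta(w)&=\{t:|C(t)|<\delta\mu(w)^{-3\sigma}\}.
\end{align*}
We call $v\neq0$ \emph{admissible} if $\mu(v)\le1$ and $|x|\le X$. We call $w\ne0$ admissible if $\mu(w)\le1$. An admissible vector has \emph{class} $j\ge0$ if $2^{-j-1}<\mu\le2^{-j}$.

If $z\ne0$, respectively $B\ne0$, then $\Delta$ is a bounded open interval, and proportional vectors give concentric intervals. Otherwise $\Delta$ is empty or $\R$. The admissible vectors whose $\Delta$ meets a given bounded set are bounded, hence finite in number.

\begin{lemma}\label{sep}
Let $u,u'$ be linearly independent admissible vectors of class $j$, both in $\Lambda$ or both in $\Lambda^*$. Suppose that $\Delta=\Delta(u)$ and $\Delta'=\Delta(u')$ are non-empty and bounded, with
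\[
|\Delta'|\le|\Delta|\le4|\Delta'|,\qquad \operatorname{dist}(\Delta,\Delta')\le2K2^{\sigma j}|\Delta| .
\]
Then $u\times u'$ is admissible, and $\Delta(u\times u')$ contains the closure of $\Delta$. If $u,u'\in\Lambda$, then the last coordinate of $u\times u'$ satisfies $|C(t)|<\delta2^{\sigma j}$ on $\Delta$.
\end{lemma}

\section{Proof of Lemmas~\ref{avoid} and~\ref{sep}}

\begin{proof}[Proof of Lemma~\ref{avoid}]
Let $m=\lceil3/\beta\rceil$. Choose $\gamma>0$ with $\beta^\gamma\ge1-1/(2m)$, and put $\eta=(\beta/3)^\gamma/(2m^2)$. Denote the current interval by $I_0$, and let $\ell_n=|I_n|$. Call $\Delta$ active at time $n$ if it meets $I_n$ and $\rho(\Delta)>\ell_n$. Let $\Phi_n$ be the sum of $|\Delta|^\gamma$ over the active intervals. Alice maintains the inequality
\begin{equation}\label{inv}
\Phi_n\le(\beta\ell_n/3)^\gamma .
\end{equation}
It holds at the start, because $\Phi_0=0$.

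Assume~\eqref{inv}. Then every active interval has length at most $\beta\ell_n/3$. Cut $I_n$ into $m$ equal pieces. The active intervals meeting one of the pieces contribute at least $\Phi_n/m$. Alice deletes the closed $\beta\ell_n/3$-neighbourhood of this piece. This is legal, and it removes these intervals entirely.

A newly active interval meets $I_{n+1}$ and has $\ell_{n+1}<\rho(\Delta)\le\ell_n$. Apply~\eqref{thin} to intervals $W\supseteq I_{n+1}$ of the lengths $2^i\ell_{n+1}<\ell_n$, $i\ge0$. There are at most $m$ such lengths, so
\[
\Phi_{n+1}\le\Big(1-\frac1m\Big)\Phi_n+m\eta\ell_n^\gamma
\le\Big(1-\frac1{2m}\Big)\Big(\frac{\beta\ell_n}3\Big)^\gamma\le\Big(\frac{\beta\ell_{n+1}}3\Big)^\gamma .
\]
Moreover $\ell_{n+1}\le(1-1/m)\ell_n$. Once $\ell_n<\min\{|\Delta|,\rho(\Delta)\}$, inequality~\eqref{inv} shows that $\Delta$ does not meet $I_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sep}]
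Put $Z=2^{-j}$, and let $H$ be the closed convex hull of $\Delta\cup\Delta'$. Then $|H|\le4KZ^{-\sigma}|\Delta|$. Throughout, $t$ is any point of $H$.

Case 1: $u=(x,y,z)$ and $u'=(x',y',z')$ lie in $\Lambda$. We have
\[
|\Delta|=\frac{2c}{\br x|z|}\le\frac{4c}{\br xZ},
\]
and $|\Delta|\le4|\Delta'|$ gives $\br{x'}\le8\br x$. The second coordinates of $u(t)$ and $u'(t)$ vanish somewhere in $H$. So they have modulus at most $Z|H|\le16KcZ^{-\sigma}/\br x$. Since $\delta=1000Kc$, the vector $w=u\times u'$ satisfies
\[
|A|\le\frac{32KcZ^{1-\sigma}}{\br x}\le\frac{\delta Z^{1-\sigma}}{\br x},\qquad
|B|\le9Z\br x,\qquad |C(t)|\le144KcZ^{-\sigma}<\delta Z^{-\sigma}.
\]
Using $\br x\le X$ and then~\eqref{gap}, we get
\[
\mu(w)\le\max\Big\{\frac{Z^{1-\sigma}}{\br x},\frac1X\Big\}\cdot\max\{1,Z\br x\}
\le\max\Big\{Z^{1-\sigma},\frac1X\Big\}\le Z^{1/3}.
\]
Thus $w$ is admissible and $|C(t)|<\delta\mu(w)^{-3\sigma}$.

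Case 2: $u=(A,B,C)$ and $u'=(A',B',C')$ lie in $\Lambda^*$. Now
\[
|\Delta|=\frac{2\delta\mu(u)^{-3\sigma}}{|B|}\le\frac{4\delta Z^{-3\sigma}}{|B|},
\]
and the assumption on the lengths gives $|B|/2\le|B'|\le8|B|$. Put $b=\br{B/10}$. From $\mu(u),\mu(u')\le Z$ we obtain
\[
|B|\le10b,\quad|B'|\le80b,\quad|A|\le\delta Z/b,\quad|A'|\le2\delta Z/b,\quad b\le ZX.
\]
The last coordinate of $u(t)$ has modulus at most $|B||H|\le M:=16K\delta Z^{-1/2}$, and that of $u'(t)$ at most $8M$. Hence $v=u\times u'$ satisfies
\[
|x|\le160bM\le bZ^{-1/2}\le X,\qquad
|y(t)|\le\frac{10M\delta Z}b=\frac{160K\delta^2Z^{1/2}}b,\qquad|z|\le100\delta Z\le1 .
\]
So $v$ is admissible. Since $bZ^{-1/2}\ge1$, we also have $\br x|y(t)|\le160K\delta^2<c$.
\end{proof}

\section{Deduction of Theorem~\ref{T1} from the lemmas}\label{fibre}

Let $\xi$ be irrational with convergents $p_i/q_i$. Fix $k$ with $q_k\ge4$, and put
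\[
Q=q_k-1,\qquad X=Q/2,\qquad t=Q\zeta .
\]
We use the lattice $\Lambda$ of covolume $1$ and its dual given by
\[
v(t)=\big(Q(q\xi-p),\ q\zeta-r,\ q/Q\big),\qquad
w(t)=\big(n_1/Q,\ n_2,\ -Q(n_0+n_1\xi+n_2\zeta)\big),
\]
where $(q,p,r)$ and $(n_0,n_1,n_2)$ run through $\Z^3$. Condition~\eqref{gap} holds as $Q\ge3$. An admissible $v$ with $q=0$ has $p=0$ and $r\ne0$, so $\Delta(v)$ is empty. In this section we view the sets $\Delta$ as sets of values of $\zeta$.

Let $I$ be a compact interval. Consider all intervals meeting $I$ that come from an admissible $v$ with $q>0$ or from an admissible $w$ with $n_2\neq0$. Let $\cS=\cS(\xi,k,I)$ consist of those which are maximal under inclusion, and fix one defining vector for each. Distinct members have distinct centres.

For a vector $v$ write $m=\gcd(q,p)$ and $h=q|q\xi-p|=|x|z$. We distinguish three types of members of $\cS$.
\begin{itemize}
\item \emph{Special} members come from a $v$ such that $p/q$ is a convergent $p_i/q_i$. Then $i<k$. With $R_i=q_k/q_{i+1}$, the bound $|q_i\xi-p_i|>1/(2q_{i+1})$ gives
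\begin{equation}\label{spec}
|x|\ge\frac{mR_i}3,\qquad|\Delta|\le\frac{6c}{R_im^2q_i}.
\end{equation}
\item \emph{Ordinary} members come from the other $v$. By Legendre's Theorem,
\begin{equation}\label{ord}
h\ge m^2/2 .
\end{equation}
\item \emph{Dual} members come from a vector $w$.
\end{itemize}
A special member gets the range $KR_i^\sigma|\Delta|$. An ordinary or dual member of class $j$ gets the range $K2^{\sigma j}|\Delta|$.

\begin{proposition}\label{prop}
The finite system $\cS$ is thin if $K$ exceeds a bound depending only on $\beta$ and $\sigma$. Every $\zeta\in I$ outside its members satisfies $F_Q(\xi,\zeta)\ge c/3$.
\end{proposition}

\begin{proof}
The dual members of class $j$ are $K2^{\sigma j}$-sparse. Otherwise Lemma~\ref{sep} would give an admissible $v$ such that $\Delta(v)$ strictly contains one of them. This $v$ has $q\neq0$, contradicting maximality.

The same argument applies to the ordinary members of class $j$, unless the cross product of the two vectors has $n_2=0$. In that case $(q,p)=m(\bar q,\bar p)$ and $(q',p')=m'(\bar q,\bar p)$ with the same reduced fraction $\bar p/\bar q$, which is not a convergent. As the vectors are independent, Legendre's Theorem gives
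\[
|C(t)|=Q\,|\bar q\xi-\bar p|\cdot|m'r-mr'|\ge\frac Q{2\bar q}\ge\frac1{2z}\ge2^{j-1}.
\]
This contradicts the last claim of Lemma~\ref{sep}. So these members are $K2^{\sigma j}$-sparse too.

Next take two special members with the same $i$ and $|\Delta'|\le|\Delta|\le2|\Delta'|$. By~\eqref{spec}, their centres $r/(mq_i)$ and $r'/(m'q_i)$ differ by at least
\[
\frac1{mm'q_i}\ge\frac{R_i\sqrt{|\Delta||\Delta'|}}{6c}\ge\frac{R_i|\Delta|}{9c}\ge(KR_i^\sigma+1)|\Delta| .
\]
So they form a $KR_i^\sigma$-sparse family. Since $R_i\ge2^{(k-i-2)/2}$, the sum~\eqref{sum} over all our families is $O_{\gamma,\sigma}(K^{-\gamma})$. This proves the first claim.

Finally let $0<q\le Q$, and let $p,r$ be integers nearest to $q\xi,q\zeta$. The corresponding $v$ is admissible, so $\br x\nr{q\zeta}\ge c$. By the best approximation property,
\begin{equation}\label{third}
|x|=Q\nr{q\xi}\ge Q|q_{k-1}\xi-p_{k-1}|\ge1/3 .
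\end{equation}
Hence $|x|\ge\br x/3$, and the second claim follows.
\end{proof}

Now we prove Theorem~\ref{T1}. Take $\sigma=1/100$ and $K=K(\beta)$ as in the proposition. We claim that any fixed $I$ is clear for $\cS(\xi,k,I)$ when $k$ is large. All defining vectors have $\mu\ge1/Q$. So ordinary members have range at most $Q^{\sigma-1}$, by~\eqref{ord}. Dual members have range at most $Q^{4\sigma-1}$, since $|n_2|\ge1$. By~\eqref{spec}, special members have range at most $q_i^{-1}R_i^{-1/2}$. This tends to $0$ uniformly in $i<k$, because $q_i$ is large for $i\ge k/2$ and $R_i$ is large for $i<k/2$. The claim follows.

Thus, from any position, Alice can choose a large $k$ and force $F_Q\ge c/3$ in one round. Infinitely many rounds with increasing $k$ give $L\ge c/3$ at the outcome. This proves (ii).

For (i) take $\beta=1/4$, so that $c$ is absolute, and let $0<c_0\le c/3$. We have
\begin{equation}\label{gd}
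\{L\ge c_0\}=\bigcap_{n\ge1}\ \bigcup_{Q\ge n}\{F_Q>c_0-1/n\}.
\end{equation}
Each union is open. A single round against any legal moves of Bob shows that it meets every interval of the fibre. Baire's Theorem completes the proof.

\section{Proof of Theorem~\ref{T2}}

\subsection{Arcs with no tangent parallel to an axis}\label{slant}
Let $\theta=(\theta_1,\theta_2)$ satisfy $\theta_1'\theta_2'\ne0$ on a compact interval $J_0$. Fix $\beta$, put $\sigma=1/100$, and choose $K=K(\beta)$ with $4\sum_{j\ge0}(2^{1-\sigma j}/K)^\gamma\le\eta$. Implied constants in this subsection may depend on $\theta$, $J_0$ and $\beta$.

Let $I\subseteq J_0$ be a sufficiently short interval with midpoint $s_0$. For $i=1,2$ put
\[
Q=|I|^{-5/4},\quad\alpha_i=\theta_i'(s_0),\quad G=\sqrt{Q|\alpha_1\alpha_2|},\quad
t_i(s)=QG\,\frac{\theta_i(s)-\theta_i(s_0)}{\alpha_i}\quad(s\in I).
\]
Then $t_i'=(1+o(1))QG$ on $I$. Extend $t_i$ continuously to $\R$ with slope $QG$ outside $I$. Any two of its difference quotients then differ by a factor at most $2$.

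For $(q,p_1,p_2)\in\Z^3$ let
\[
y_i(s)=G\,\frac{q\theta_i(s)-p_i}{\alpha_i},\qquad x=y_1(s_0)-y_2(s_0),\qquad z=\frac qQ .
\]
On $I$ we have $y_i(s)=y_i(s_0)+t_i(s)z$. Taylor's formula gives $t_1-t_2\ll QG|I|^2\ll Q^{-1/10}$ there. Hence
\begin{equation}\label{lin}
|y_1(s)-y_2(s)-x|\le1/3\qquad(s\in I,\ |z|\le1).
\end{equation}

The vectors $(x,y_i(s_0),z)$ form a lattice $\Lambda_i$ of covolume $1$. We use it with $X_i=3G/(4|\alpha_{3-i}|)$, so that~\eqref{gap} holds. An admissible vector with $q=0$ has $p_i\ne0$, and so its $\Delta$ is empty. Write $n\cdot\theta=n_1\theta_1+n_2\theta_2$. The dual of $\Lambda_2$ consists of the vectors
\begin{equation}\label{dual}
\Big(\frac{n_1\alpha_1}G,\ \frac{n_1\alpha_1+n_2\alpha_2}G,\ -Q\big(n_0+n\cdot\theta(s_0)\big)\Big),\qquad(n_0,n_1,n_2)\in\Z^3 .
\end{equation}
For $\Lambda_1$ the first entry is replaced by $-n_2\alpha_2/G$.

Consider the sets $t_i^{-1}(\Delta(u))$ that meet $I$, where $u$ is admissible in $\Lambda_i$ or $\Lambda_i^*$. We call $I$ \emph{suitable} if each of them has length at most $|I|/(K2^{\sigma j})$, where $j$ is the class of $u$. In particular none of them is $\R$.

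\begin{lemma}\label{round}
If Bob's interval is suitable, then Alice can force $F_Q(\theta(s))\ge c^2$ in one round.
\end{lemma}

\begin{proof}
For each $i$ keep only the maximal sets. The map $t_i$ distorts ratios of lengths by a factor at most $2$. So Lemma~\ref{sep} shows that the maximal sets of class $j$ from any one of the four lattices are $K2^{\sigma j}$-sparse. Together they form a finite thin system for which $I$ is clear. By Lemma~\ref{avoid}, Alice can avoid them all.

Let $s\in I$ lie in none of them. Let $0<q\le Q$, and let $p_i$ be an integer nearest to $q\theta_i(s)$. Writing $y_i=y_i(s)$, we have $Q\nr{q\theta_1(s)}\nr{q\theta_2(s)}=|y_1y_2|$. Suppose that $|y_1y_2|<c^2$ and, by symmetry, that $|y_2|\le|y_1|$. Then $|y_2|<c$, and~\eqref{lin} gives $|x|\le G/(2|\alpha_1|)+2\le X_2$. So the vector is admissible in $\Lambda_2$, whence $\br x|y_2|\ge c$. This forces $|x|>1$. Now~\eqref{lin} gives $|y_1|\ge|x|/3$. Thus $|y_1y_2|\ge c/3$, a contradiction.
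\end{proof}

\begin{lemma}\label{often}
Let $\theta(s)\in(Bad\times Bad)\setminus\cR$. Let $I_\nu\subseteq J_0$ be nested intervals shrinking to $s$, with $|I_{\nu+1}|\ge\beta|I_\nu|$. Then infinitely many $I_\nu$ are suitable.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is large and that $I=I_\nu$ is not suitable, because of a vector $u$. As $\mu(u)\ge1/Q$, we have
\[
|\Delta(u)|\gg Q^{-\sigma}|t_i(I)|\gg Q^{0.69}.
\]
If $\Delta(u)$ is bounded, all of $t_i(I)$ lies within $O(Q^\sigma|\Delta(u)|)$ of its centre.

If $u\in\Lambda_i$, it follows that $0<|q|\ll Q^{0.31}$ and $|q\theta_i(s)-p_i|\ll Q^{-0.49}$. This is impossible for large $Q$, since $\theta_i(s)\in Bad$.

So $u$ is dual, with $|A|\le1$, $|B|\ll Q^{-0.66}$ and $|C|\ll Q^{0.04}$. These bounds also hold if $\Delta(u)=\R$. By~\eqref{dual} we obtain a non-zero integer vector $\mathbf n=(n_0,n_1,n_2)$ with
\begin{equation}\label{nn}
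|n_1|,|n_2|\ll Q^{0.5},\qquad|n\cdot\theta'(s)|\ll Q^{-0.16},\qquad|n_0+n\cdot\theta(s)|\ll Q^{-0.96}.
\end{equation}
Here we passed from $s_0$ to $s$ by Taylor's formula, using $|s-s_0|\le Q^{-0.8}$.

Assume that this happens for all large $\nu$. Let $\mathbf n,\tilde{\mathbf n}$ belong to consecutive indices, whose values of $Q$ are comparable. Put $(q,p_1,p_2)=\mathbf n\times\tilde{\mathbf n}$. At the point $s$ we have
\begin{align*}
q\theta_1'&=\tilde n_2\,(n\cdot\theta')-n_2\,(\tilde n\cdot\theta'),\\
q\theta_1-p_1&=\tilde n_2(n_0+n\cdot\theta)-n_2(\tilde n_0+\tilde n\cdot\theta),\\
q\theta_2-p_2&=n_1(\tilde n_0+\tilde n\cdot\theta)-\tilde n_1(n_0+n\cdot\theta).
\end{align*}
Thus $|q|\ll Q^{0.34}$ and $|q\theta_i(s)-p_i|\ll Q^{-0.46}$. For large $Q$, bad approximability forces $q=0$, and then $p_1=p_2=0$. So from some index on, all the vectors $\mathbf n$ are multiples of one primitive vector. The last bound in~\eqref{nn} now gives $\theta(s)\in\cR$, a contradiction.
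\end{proof}

Let Alice wait until Bob's interval is suitable, play a round, wait at least once, and repeat. If she plays infinitely many rounds, the outcome satisfies $L(\theta(s))\ge c^2$. Otherwise Lemma~\ref{often} shows that $\theta(s)\in\cR$ or $\theta(s)\notin Bad\times Bad$. We intersect with the absolute winning sets $\theta_1^{-1}(Bad)$ and $\theta_2^{-1}(Bad)$. It follows that $\theta^{-1}(\cE\cup\cR)$ is absolute winning on $J_0$.

\subsection{Points with a vertical tangent}\label{vert}
Now let $\theta(\zeta)=(f(\zeta),\zeta)$, where $f$ is $C^2$ on a compact interval $J_0$. Let $D=\{\zeta\in J_0:f'(\zeta)=0\}$, which may be a Cantor set. Alice can no longer choose $Q$ in advance, since she learns $q_k$ only when Bob's interval has length about $1/q_k$. She prepares for all $Q$ at once by means of the condition
\begin{equation}\label{DN}
\gcd(q,p)\cdot\br{q(q\xi-p)}^N\cdot\nr{q\zeta}\ge1/N\qquad\text{for all }q\ge1,\ p\in\Z .
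\end{equation}
Let $D_N$ be the set of $\zeta\in D$ that satisfy~\eqref{DN} with $\xi=f(\zeta)$.

\begin{lemma}\label{prep}
The set $(J_0\setminus D)\cup\bigcup_{N\ge1}D_N$ is absolute winning on $J_0$.
\end{lemma}

\begin{proof}
Let $I_0$ be Bob's first interval, let $N\ge2/\gamma$ be an integer, and let $0<\varepsilon<1$. Take $H\in\{1,2,4,\dots\}$ and integers $q\ge1$, $p$, $r$, and put $m=\gcd(q,p)$. Consider the open interval with centre $r/q$ and radius $\varepsilon H^{-N}/(mq)$, provided that it contains some $\zeta\in D$ with $q|qf(\zeta)-p|\le H$. Give it the range $|I_0|/(mq)$. For each $H$ and each centre keep only one longest interval. Then $I_0$ is clear.

We count the intervals with a given $H$ that occur in~\eqref{thin} when $|W|=\ell$. Implied constants depend only on $f$ and $I_0$. These intervals have $mq\asymp1/\ell$. Their points $\zeta\in D$ lie within $O(\ell)$ of each other, so the values $f(\zeta)$ lie within $O(\ell^2)$ of one number $\xi_W$. Hence the primitive vector $(\bar q,\bar p)=(q,p)/m$ satisfies
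\[
\bar q\ll1/\ell,\qquad|\bar q\xi_W-\bar p|\ll H/(mq)+\bar q\ell^2\ll H\ell .
\]
This parallelogram has area $O(H)$. It contains $O(H)$ primitive vectors, by Pick's formula if its lattice points are not collinear, and trivially otherwise. For fixed $(\bar q,\bar p)$ we have $m^2\asymp1/(\bar q\ell)$. So distinct centres differ by at least $1/(mm'\bar q)\gg\ell$, and only $O(1)$ of them occur.

The sum in~\eqref{thin} is therefore $\ll\sum_HH(\varepsilon H^{-N}\ell)^\gamma\ll\varepsilon^\gamma\ell^\gamma$. For small $\varepsilon$ the system is thin, and Alice avoids it. If the outcome lies in $D$, then the left side of~\eqref{DN} is always at least $2^{-N}\varepsilon$. So the outcome lies in $D_{N'}$ for large $N'$.
\end{proof}

If $\xi$ is irrational, then~\eqref{DN} implies
\begin{equation}\label{DN2}
\br{n_1}\,|n_2|^{4N+2}\,\nr{n_1\xi+n_2\zeta}\ge\frac1{4N^2}\qquad(n_1,n_2\in\Z,\ n_2\ne0).
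\end{equation}
This is a classical transference argument, compare~\cite[Chapter~V]{cas}. Taking $(q,p)=|n_2|(q_i,p_i)$ in~\eqref{DN} gives $\nr{n_2q_i\zeta}\ge\omega:=|n_2|^{-2N-1}/N$ for all $i$. Choose $i$ with $q_i\le2\br{n_1}/\omega<q_{i+1}$. Then $\omega\le q_i\nr{n_1\xi+n_2\zeta}+\omega/2$, which yields~\eqref{DN2}.

\begin{lemma}\label{crit}
For every $N$, the set $(J_0\setminus D_N)\cup\theta^{-1}(\cE\cup\cR)$ is absolute winning on $J_0$.
\end{lemma}

\begin{proof}
Fix $\beta$, put $\sigma=1/(100N)$, and choose $\tau>0$ with $\tau^2\max|f''|\le1/6$. Call an interval $I\subseteq J_0$ \emph{ready} if it contains some $\zeta^*\in D_N$ such that $\xi^*=f(\zeta^*)$ is irrational and has a convergent denominator $q_k\ge4$ with
\[
\beta\tau\le Q|I|\le\tau,\qquad Q=q_k-1 .
\]
We claim that $I$ is then clear for the system $\cS(\xi^*,k,I)$ of \S~\ref{fibre}, if $K$ is large in terms of $\beta,\tau,N$. Implied constants below depend only on these three numbers.

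Suppose that a member has range larger than $|I|$. In the variable $t=Q\zeta$ its range $\rho$ satisfies $\rho\gg1$, and $Q\zeta^*$ lies within $2\rho$ of its centre. Note that $Kc\le K\delta\le1/K$.

If the member is ordinary, then $\rho\ll K^{-1}z^{-\sigma}/h$. By~\eqref{ord} we get
\[
m\ll\br h\ll K^{-1}z^{-\sigma},\qquad\nr{q\zeta^*}\le2z\rho\ll z^{1-\sigma}.
\]
So the left side of~\eqref{DN} is $\ll K^{-1}z^{1-(N+2)\sigma}\le K^{-1}$.

If it is special, then $\rho\ll K^{-1}R_i^\sigma/h$. By~\eqref{spec} we get
\[
\br h\ll R_i^\sigma,\qquad\nr{q\zeta^*}\le2z\rho\ll K^{-1}R_i^{\sigma-1}/m .
\]
So the left side of~\eqref{DN} is $\ll K^{-1}R_i^{(N+1)\sigma-1}\le K^{-1}$.

If it is dual, then $\rho\ll K^{-1}\mu^{-4\sigma}/|n_2|$. Together with the definition of $\mu$, this gives
\[
\br{n_1}\le Q\mu,\qquad|n_2|\ll\mu^{-4\sigma},\qquad Q\nr{n_1\xi^*+n_2\zeta^*}\ll K^{-1}\mu^{-4\sigma}.
\]
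So the left side of~\eqref{DN2} is $\ll K^{-1}\mu^{1-(16N+12)\sigma}\le K^{-1}$.

For large $K$ each case is a contradiction, and the claim follows. By Proposition~\ref{prop}, from a ready interval Alice can force $F_Q(\xi^*,\zeta)\ge c/3$ in one round. Since $f'(\zeta^*)=0$, we have $|f(\zeta)-\xi^*|\le1/(6Q^2)$ on $I$. By~\eqref{third} it follows that $\nr{qf(\zeta)}\ge\nr{q\xi^*}/2$ for $0<q\le Q$. Thus $F_Q(\theta(\zeta))\ge c/6$.

As before, Alice alternates between waiting and playing a round from a ready interval. If she plays infinitely many rounds, the outcome lies in $\theta^{-1}(\cE)$. Suppose that she plays only finitely many, and that the outcome lies in $D_N\setminus\theta^{-1}(\cR)$. Then the outcome itself can serve as $\zeta^*$. For each large $k$, the first of Bob's intervals with $Q|I|\le\tau$ is ready. This is a contradiction.
\end{proof}

Intersecting the sets of Lemmas~\ref{prep} and~\ref{crit}, we see that $(J_0\setminus D)\cup\theta^{-1}(\cE\cup\cR)$ is absolute winning on $J_0$.

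\subsection{Completion of the proof}
Proof of (i): Alice waits until one coordinate of $\theta$ has non-zero derivative on Bob's interval. By symmetry and a change of variable, we are then in the situation of \S~\ref{vert}. The set $D\cup\theta^{-1}(\cE\cup\cR)$ is absolute winning. Indeed, Alice waits until Bob's interval misses the closed set $D$, and then applies \S~\ref{slant}. If this never happens, the outcome lies in $D$. Intersecting with the set obtained in \S~\ref{vert} gives (i).

Proof of (ii): Every arc contains a subarc of one of the following two kinds.
\begin{itemize}
\item[(a)] It is a segment parallel to an axis. Its constant coordinate is then irrational.
\item[(b)] It satisfies $\theta_1'\theta_2'\ne0$, and it is a segment or has nowhere vanishing curvature.
\end{itemize}
In both cases the subarc meets $\cR$ at countably many parameters. So (i) gives the claim on the dimension.

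Take $\beta=1/4$, $\sigma=1/100$ and an absolute $K$ that is large enough for both \S~\ref{fibre} and \S~\ref{slant}. Put $c_0=c^2$. By~\eqref{gd} it suffices to find in the subarc points with $F_Q\ge c_0$ for arbitrarily large $Q$. In case (a) this was done in \S~\ref{fibre}. In case (b) there is an interior parameter $s$ with $\theta(s)\in(Bad\times Bad)\setminus\cR$, because such parameters form an absolute winning set. Lemma~\ref{often} gives arbitrarily short suitable intervals around $s$, and Lemma~\ref{round} provides the required points.

\section{Proof of Theorem~\ref{T3}}

Fractions with bounded partial quotients were first applied to ULC in~\cite{sch}. The vectors $(\lambda/N)(1,a)$ were used in~\cite{mos,shu}. We take tensor products of such vectors.

\subsection{The matrices}
Fix $M\ge4$ and put $\kappa=1/(M+2)$. Let $Z_N$ be the set of $0<a<N$ coprime to $N$ such that $a/N$ has all partial quotients at most $M$. Let $d=d_M$ be the Hausdorff dimension of the set of real numbers with partial quotients at most $M$. Hensley~\cite{hen} proved that
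\begin{equation}\label{hens}
\sum_{T\le N<2T}|Z_N|\asymp T^{2d}\qquad(T\to\infty).
\end{equation}
We also need $d_M\ge d_4=0.7889\ldots>3/4$ and $d_M\to1$, see~\cite{pv,hen2}.

For $a\in Z_N$ and $0<u<N$ we have the standard bound $u\nr{ua/N}\ge\kappa$. It implies
\begin{align}
\nr{u/N}\cdot\nr{ua/N}&\ge\kappa/N&&\text{if }N\nmid u,\label{z1}\\
\br{q_1}\br{q_2}&\ge\kappa N&&\text{if }N\mid q_1+aq_2\text{ and }(q_1,q_2)\ne0.\label{z2}
\end{align}
For $T\le N<2T$, $a,b\in Z_N$ and $\lambda$ coprime to $N$, let
\begin{equation}\label{Y}
Y=\frac\lambda N\begin{pmatrix}1&b\\a&ab\end{pmatrix}\bmod1 .
\end{equation}
Put $Q=\kappa N-1$. If $\mathbf q\ne0$ and $\br{q_1}\br{q_2}\le Q$, then by~\eqref{z2} the integer $u=\lambda(q_1+bq_2)$ is not divisible by $N$. Since $Y\mathbf q\equiv(u/N,ua/N)$, estimate~\eqref{z1} gives $F_Q(Y)\ge\kappa Q/N$.

Let $Y'$ lie in the closed cube of side $r_T=T^{-2}/\log T$ centred at $Y$. Replacing $Y$ by $Y'$ changes each factor $\nr{Y_i\mathbf q}\ge1/N$ by $o(1/N)$. Hence, uniformly as $T\to\infty$,
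\begin{equation}\label{cube}
F_Q(Y')\ge\kappa^2-o(1).
\end{equation}

\subsection{Equidistribution}
Choose a triple $(N,a,b)$ uniformly at random, and then a unit $\lambda$ modulo $N$ uniformly. Let $\nu_T$ be the distribution of~\eqref{Y} in $[0,1)^4$. We show that $\nu_T$ tends to Lebesgue measure.

By~\eqref{hens} and the Cauchy--Schwarz inequality, there are $\gg T^{4d-1}$ triples. Fix $\mathbf k\in\Z^4\setminus\{0\}$ and put
\[
g=(k_0+k_1a)+b(k_2+k_3a).
\]
We claim that, for large $N$, at most $O_{\mathbf k,\varepsilon}(N^{1/2+\varepsilon}|Z_N|)$ pairs $a,b\in Z_N$ satisfy $N\mid g$. If $k_2=k_3=0$, only $O(1)$ values of $a$ occur. Otherwise, each $a$ with $\gcd(k_2+k_3a,N)\le\sqrt N$ allows at most $\sqrt N$ values of $b$. Summing over the divisors of $N$ exceeding $\sqrt N$, we see that there are $O(N^{1/2+\varepsilon})$ other values of $a$. This proves the claim. Since $d>3/4$, only a proportion $o(1)$ of all triples has $N\mid g$.

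Put $n=N/\gcd(g,N)$. Applying the claim to the multiples of $\mathbf k$, we find that each fixed value of $n$ occurs for a proportion $o(1)$ of the triples. The average of $e^{2\pi i\lambda g/N}$ over $\lambda$ is a normalized Ramanujan sum, of modulus at most $1/\varphi(n)$. Hence $\widehat{\nu_T}(\mathbf k)\to0$, as required.

Now take $M=4$, so that $\kappa^2=1/36$. By equidistribution, periodicity and~\eqref{cube}, the open sets in~\eqref{gd} with $c_0=1/36$ are dense in $\R^{2\times2}$. This proves the first claim of Theorem~\ref{T3}.

\subsection{The dimension}
Let $M$ be so large that $s=2-40(1-d)>0$. We claim that every cube $U$ of side $\ell\in[r_T,1]$ satisfies, uniformly in $T$,
\begin{equation}\label{frost}
\nu_T(U)\ll\ell^s .
\end{equation}

Let first $\ell\le T^{-1/8}$. The reduced fraction $\lambda/N$ can be chosen in $O(T^2\ell+1)$ ways. After that each of $a,b$ can be chosen in $O(T\ell+1)$ ways. So $U$ contains $\ll T^4\ell^2\log^2T$ atoms, each of mass $\ll T^{-4d}\log T$. Thus $\nu_T(U)\ll T^{5(1-d)}\ell^2\le\ell^s$.

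For $\ell>T^{-1/8}$ we use only the first column of $Y$. Let $\mathbf k=(k_0,k_1,0,0)\neq0$ with $|k_0|,|k_1|\le1/\ell$. Applying~\eqref{z2} to $(nk_0,nk_1)$ gives $n\gg\ell\sqrt T\ge T^{3/8}$. Hence $|\widehat{\nu_T}(\mathbf k)|\ll T^{-1/4}\le\ell^2$. We majorize the indicator function of a square by a multiple of a Fej\'er kernel. Summing over these $\mathbf k$, we obtain
\[
\nu_T(U)\ll\ell^2\Big(1+\sum_{\mathbf k}|\widehat{\nu_T}(\mathbf k)|\Big)\ll\ell^2 .
\]
This proves~\eqref{frost}.

Fix $0<s'<s$. We build a Cantor set carrying a probability measure $\pi$, starting from $[0,1]^4$ and $\ell_0=1$. Level $j$ will consist of disjoint closed cubes $P$ of side $\ell_j$ with $\pi(P)\le\ell_j^{s'}$.

Given level $j$, take $T$ large and put $\ell_{j+1}=r_T$. The children of $P$ are the cubes of side $r_T$ that are centred at atoms of $\nu_T$ and contained in $P$. They are disjoint, since the atoms are $(2T)^{-2}$-separated. By equidistribution, their centres have total $\nu_T$-mass at least $\ell_j^4/2$. Divide $\pi(P)$ among them in proportion to $\nu_T$.

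A cube $U$ of side $\ell\in[\ell_{j+1},\ell_j]$ meets at most $16$ cubes of level $j$. Writing $2U$ for the concentric cube of side $2\ell$, we get
\[
\pi(U)\le32\,\ell_j^{s'-4}\,\nu_T(2U).
\]
By~\eqref{frost} there is $\ell^*>0$, independent of $T$, such that the right side is at most $\ell^{s'}$ for $\ell\le\ell^*$. Take $T$ so large that $r_T\le\ell^*$, which continues the induction. By equidistribution we may also assume that $\nu_T(2U)\le2(2\ell)^4$ whenever $\ell\ge\ell^*$. For these $\ell$ we get $\pi(U)\le2^{10}\ell_j^{s'}(\ell/\ell_j)^4\le2^{10}\ell^{s'}$.

By the mass distribution principle, the Cantor set has dimension at least $s'$. By~\eqref{cube}, it lies in $\{L\ge\kappa^2\}$. Letting $s'\to s$ and $M\to\infty$ finishes the proof.

\section{Open problems}

The constant $c_0$ suffers from the cubic dependence of $c$ on $K$ and from the slow convergence in~\eqref{sum}. A realistic value seems to need a different argument.

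\begin{problem}
Is $\sup_\zeta L(\xi,\zeta)>1/188$ for every irrational $\xi$? What is the largest $c_0$ allowed in Theorem~\ref{T1}?
\end{problem}

The second derivative was used in~\eqref{lin}, in~\eqref{nn} and in \S~\ref{vert}.

\begin{problem}
Does Theorem~\ref{T2} hold for $C^1$ curves?
\end{problem}

The matrices~\eqref{Y} have rank one modulo $N$, and the value $2$ in Theorem~\ref{T3} comes from counting such matrices.

\begin{problem}
Do the $2\times2$ counterexamples have Hausdorff dimension exactly $2$?
\end{problem}

\end{document}
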